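\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{The optimal space for simultaneous quantile estimation\\ in data streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider one-pass randomised sketches that, with probability at least
$1-\delta$, estimate all ranks in a stream of $n$ items to within $\eps n$.
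Let $S$ be the least number of items held by such a sketch in the comparison
model, and let $B$ be the least number of bits used by an unrestricted sketch
over a universe of size $U$. We prove that for all small $\eps$, all
$\delta\le1/3$ and all $n,U\ge2/\eps$,
\[
  S\asymp\frac{\Lambda}{\eps},\qquad
  B\asymp\frac{\Lambda+\log(\eps U)}{\eps},\qquad\text{where}\quad
  \Lambda=\min\Bigl\{\log(\eps n),\ \log\log\frac1{\eps\delta}\Bigr\}\,.
\]
At constant failure probability, the factor $\log\log(1/\eps)$ that the union
bound adds to the sketch of Karnin, Lang and Liberty is therefore necessary.
This closes the gap that their work left for the all-quantiles problem. We also
obtain the optimal space for estimating all frequencies.
\end{abstract}

\noindent\emph{MSC2020.} Primary 68Q17; secondary 68W20, 68W27, 60E15.

\noindent\emph{Keywords.} Quantile sketches, randomised monotone functions,
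stratification, approximate counting, space lower bounds.

\section{Introduction}\label{sec:intro}

Karnin, Lang and Liberty~\cite{KLL} construct a sketch that reads a stream
$x_1,\dots,x_n$ once, holds $O(\eps^{-1}\log\log(1/\delta))$ of its items, and
estimates the rank function $R(y):=\#\{t\colon x_t\le y\}$ so that
\[
  \Prob\bigl\{|\widehat R(y)-R(y)|>\eps n\bigr\}\le\delta,
  \qquad\text{for each fixed } y\,.
\]
Since $R$ is monotone, a union bound over $O(1/\eps)$ thresholds gives the
\emph{all-quantiles} guarantee
\begin{equation}\label{eq:uniform}
  \Prob\Bigl\{\sup_y|\widehat R(y)-R(y)|>\eps n\Bigr\}\le\delta
\end{equation}
with $O(\eps^{-1}\log\log(1/(\eps\delta)))$ items. For constant $\delta$, their
results place the cost of \eqref{eq:uniform} between $\eps^{-1}$ and
$\eps^{-1}\log\log(1/\eps)$. There is reason to suspect the union bound, because
for a random sample the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart}
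makes all thresholds as cheap as one. Here we determine the space required by
\eqref{eq:uniform} in both standard models, and find that the union bound is
sharp.

A \emph{comparison sketch} reads real items and holds at most $s$ of them
between arrivals. It compares each new item with the held items and decides
which to keep; a discarded item cannot be recovered. It answers a query $y$ from
the outcomes of comparing $y$ with the held items. Every decision may depend on
a random tape and on the \emph{transcript}, that is, the list of outcomes of the
comparisons made so far on the stream. Neither is charged as space.

A \emph{general sketch} reads items from $\{1,\dots,U\}$ and keeps a state of
$b$ bits. Its transitions and answers are arbitrary functions of the state, the
current item or query, the position in the stream, and a random tape.

Let $S(\eps,\delta,n)$ be the least $s$, and $B(\eps,\delta,n,U)$ the least $b$,
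for which some sketch satisfies \eqref{eq:uniform} on every fixed stream of
length $n$. Items may be repeated. We write $\log$ for the logarithm to base
$2$, and $\asymp$ for equality up to absolute constant factors. Throughout,
\begin{equation}\label{eq:range}
  0<\eps\le2^{-11},\qquad 0<\delta\le\tfrac13,\qquad n,U\ge2/\eps\,,
\end{equation}
and
\[
  \Lambda:=\min\Bigl\{\log(\eps n),\ \log\log\frac1{\eps\delta}\Bigr\}\ge1\,.
\]

\begin{theorem}[Main theorem]\label{thm:main}
In the range \eqref{eq:range},
\[
  S(\eps,\delta,n)\asymp\frac{\Lambda}{\eps}
  \qquad\text{and}\qquad
  B(\eps,\delta,n,U)\asymp\frac{\Lambda+\log(\eps U)}{\eps}\,.
\]
\end{theorem}

In particular,
\[
  S(\eps,\tfrac13,n)\asymp\frac1\eps\log\log\frac1\eps,
  \qquad\text{for all } n\ge\frac1\eps\log\frac1\eps\,,
\]
whereas $O(1/\eps)$ items suffice for a single query. For $U=\lceil2/\eps\rceil$
the same expression gives the number of bits, so the extra factor is not caused
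by the restriction to comparisons.

The new content of the theorem is the pair of lower bounds. Both start from an
idea of Anton and Tourky~\cite{AT}, who show that a randomised monotone function
can incur the full logarithmic price of a union bound. In
\cite[Section~7.1]{AT} they distribute data over disjoint ordered strata of
fixed mass. The strata below a threshold then contribute a deterministic drift,
so one monotone function carries an arbitrary vector of deviations, and its
supremum deviation is the largest coordinate. We use $m\asymp1/\eps$ strata to
run $m$ independent small problems through one sketch. A sketch that satisfies
\eqref{eq:uniform} can afford a conditional error probability of only about
$\delta/m$ in a typical stratum.

The difficulty is that the strata share the memory. If the small problem were
hard only on rare inputs, the sketch could lend space to the few strata in which
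those inputs occur. We therefore construct distributions on $T$ rounds for which
avoiding extremely unlikely errors costs $\Omega(\log T)$ space on average. For
comparison sketches, we use a recursive random order that leaves many items
unplaced relative to a hidden threshold. For general sketches, we use counters
whose rates follow a martingale across dyadic scales. A small memory misses most
of the martingale increments, and a change of measure makes the missed
increments add up to a large error.

The closest lower bounds in the comparison model are the deterministic ones of
Hung and Ting~\cite{HT} and of Cormode and Vesel\'y~\cite{CV}. The latter,
$\Omega(\eps^{-1}\log(\eps n))$, matches the sketch of Greenwald and
Khanna~\cite{GK}. In \cite{KLL,CV} these bounds are transferred to randomised
sketches with $\delta<1/n!$; see \cite{BKMNS} for a recent account of the known
results. Our random order borrows the recursive insertion of \cite{CV}. Their
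adversary inspects the memory to find the largest gap, whereas our distribution
is fixed in advance.

For general sketches, Gupta, Singhal and Wu~\cite{GSW} give a deterministic
algorithm with $O(\eps^{-1}(\log(\eps n)+\log(\eps U)))$ bits, and
Wang~\cite{Wang} proves it optimal among deterministic algorithms. For
randomised approximate counting, Nelson and Yu~\cite{NY} show that a term
$\log\log(1/\delta)$ is needed for one counter. Aden-Ali, Han, Nelson and
Yu~\cite{AHNY} show, for a range of parameters, that it is needed for each of
many counters. At constant $\delta$, none of these results gives the term
$\eps^{-1}\log\log(1/\eps)$. Relating the information held by a streaming
algorithm to the conditional variance of a sum is an idea of Braverman, Garg and
Woodruff~\cite{BGW}.

Section~\ref{sec:prelim} sets up stratified streams and a converse to the union
bound. Sections~\ref{sec:items} and~\ref{sec:bits} prove the lower bounds in
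items and in bits. Section~\ref{sec:upper} derives the upper bounds from
\cite{KLL,GK,GSW}, and Section~\ref{sec:main} combines the estimates.
Section~\ref{sec:applications} treats frequencies, approximate counters and
relative error. Two elementary bounds are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

This section collects what the two lower bounds have in common. The letter $c$
denotes a positive absolute constant, not always the same.

\subsection{Standard reductions}\label{sec:reductions}

The following bounds are well known; compare \cite[Theorem~7.1]{GSW}.

\begin{lemma}\label{lem:elementary}
We have $S\ge c/\eps$ and $B\ge c\,\eps^{-1}\log(\eps U)$.
\end{lemma}

In proving the lower bounds we may therefore assume that $\Lambda$ exceeds a
large absolute constant. We may also assume that $\delta\le2^{-9}$. Indeed, if
$2^{-9}<\delta\le1/3$, run a fixed odd number of independent copies and report
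the pointwise median. The median is uniformly accurate whenever most copies are,
so this lowers $\delta$ to $2^{-9}$ at the cost of a constant factor in space,
and does not decrease $\Lambda$.

Finally, for any distribution on streams, some value of the tape has failure
probability at most $\delta$ under that distribution. It is thus enough to study
deterministic sketches on random streams.

\subsection{Stratified streams}

Let $I_1<\dots<I_m$ be disjoint intervals, the \emph{strata}. Suppose that
exactly $n_i$ items fall in $I_i$, where $n_i$ is deterministic, and that all
other items lie above $I_m$. If $R_i$ is the rank function of the items in
$I_i$, then
\begin{equation}\label{eq:strata}
  R(y)=n_1+\dots+n_{i-1}+R_i(y),\qquad y\in I_i\,.
\end{equation}
A uniform estimate of $R$ is therefore a simultaneous estimate of
$R_1,\dots,R_m$, and these functions can be chosen independently. This is the
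construction of \cite{AT}.

Our streams consist of $T=2^k$ \emph{rounds}. Each round brings a fixed number
of items to every stratum. After the last round, the stream is padded to length
$n$ with copies of one item above $I_m$.

A \emph{node} of depth $d\in\{0,\dots,k\}$ is one of the $2^d$ consecutive
intervals of length $2^{k-d}$ that partition $\{1,\dots,T\}$. A node $v$ of
depth less than $k$ is \emph{internal}; its earlier and later halves are $v^-$
and $v^+$. There are $T-1$ internal nodes, of total length $kT$, and for every
round $t$,
\begin{equation}\label{eq:partition}
  \{1,\dots,t-1\}=\bigsqcup_{v\colon t\in v^+}v^-\,.
\end{equation}

\subsection{A converse to the union bound}

The next lemma splits a union according to the first event that occurs. The same
device underlies the direct-sum theorem of Molinaro, Woodruff and
Yaroslavtsev~\cite{MWY}.

\begin{lemma}\label{lem:union}
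Let $E_1,\dots,E_q$ be events, and let $\G_1,\dots,\G_q$ be $\sigma$-algebras
with $E_1,\dots,E_{i-1}\in\G_i$. If
\[
  \Prob\bigl\{\Prob(E_i\mid\G_i)\ge p\bigr\}\ge\alpha,
  \qquad\text{for every } i\,,
\]
then $\Prob(E_1\cup\dots\cup E_q)\ge\frac\alpha2\min\{1,qp\}$.
\end{lemma}

\begin{proof}
Let $u$ be the probability of the union. The event that
$\Prob(E_i\mid\G_i)\ge p$ and none of $E_1,\dots,E_{i-1}$ occurs belongs to
$\G_i$ and has probability at least $\alpha-u$. Hence
\[
  u=\sum_{i=1}^q\Prob\Bigl(E_i\setminus\bigcup_{j<i}E_j\Bigr)
  \ge qp(\alpha-u)\,,
\]
which gives $u\ge\alpha qp/(1+qp)$.
\end{proof}

\section{The lower bound in items}\label{sec:items}

The aim of this section is the following bound.

\begin{theorem}\label{thm:items}
In the range \eqref{eq:range}, $S(\eps,\delta,n)\ge c\Lambda/\eps$.
\end{theorem}

Fix positive integer weights $w_1,\dots,w_m$. The input of stratum $i$ is a
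total order $\prec$ on $\{1,\dots,T\}$. If $t$ has position $\ell$ in this
order, then round $t$ brings $w_i$ copies of the number $2iT+\ell$, which we
call \emph{item $t$} of the stratum. The \emph{queries} of the stratum are the
numbers $2iT+\ell+\frac12$ with $0\le\ell\le T$. We say that stratum $i$
\emph{fails} if one of its queries is answered with error at least $w_iT/100$.

\begin{proposition}\label{prop:items}
Let $k\ge400$. There is a distribution on the $m$ orders under which every
deterministic comparison sketch with $s\le mk/4$ satisfies
\[
  \Prob\{\text{some stratum fails}\}
  \ge\frac1{200}\min\Bigl\{1,\frac{m}{4\,T!}\Bigr\}\,.
\]
\end{proposition}

\subsection{Lost items}

Fix a deterministic sketch and a stratum. Let $K_t$ be the set of items of this
stratum of which a copy is held at the end of round $t$. Then
\[
  K_0=\varnothing,\qquad K_t\subseteq K_{t-1}\cup\{t\}\,.
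\]
Items $z<t$ \emph{meet} if $z\in K_{t-1}$. Distinct items of the stratum are
compared only if they meet. By induction along the stream, the transcript is
unchanged if we replace $\prec$ by an order that agrees with it on every pair
that meets, and leave the other strata alone.

\begin{definition}
A \emph{cut} is an initial segment $\Gamma$ of $\prec$. An item $z\in\Gamma$ is
\emph{lost} if, for some $t\ge z$, no $z'\in K_t\cap\Gamma$ satisfies
$z\preceq z'$. An item $z\notin\Gamma$ is \emph{lost} if, for some $t\ge z$, no
$z'\in K_t\setminus\Gamma$ satisfies $z'\preceq z$. We write $L$ for the set of
lost items.
\end{definition}

Thus an item is lost once it has been discarded and no held item separates it
from the cut.

\begin{lemma}\label{lem:lost}
If $|L|\ge T/50$ for some cut, then the order of the stratum can be replaced by
one that gives the same transcript and makes the stratum fail.
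\end{lemma}

\begin{proof}
Form a new order by listing $\Gamma\setminus L$, then $\Gamma\cap L$, then the
complement of $\Gamma$, each in its original order. A pair is reversed only if
it consists of $z\in\Gamma\cap L$ and $z'\in\Gamma\setminus L$ with
$z\prec z'$. Suppose such a pair meets, and let $t$ witness the loss of $z$.
Since $z\notin K_t$, the item $z$ meets nothing that arrives after round $t$.
Hence $z'\le t$. But then $t$ also witnesses the loss of $z'$, a contradiction.
So the new order gives the same transcript, and has $\Gamma\setminus L$ as an
initial segment. Symmetrically, some order with the same transcript has
$\Gamma\cup L$ as an initial segment.

Take the query just above $\Gamma\setminus L$ in the first order and the query
just above $\Gamma\cup L$ in the second. No lost item is held at the end, so the
two queries compare identically with the held items and receive the same answer.
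By \eqref{eq:strata}, their ranks differ by $w_i|L|\ge w_iT/50$. One of the two
errors is at least $w_iT/100$.
\end{proof}

\subsection{The recursive order}

We give every node a random order and a random cut, starting from the
singletons. The cut of a singleton lies above its item. For an internal node
$v$, insert the ordered set $v^+$, as one block, at the cut of $v^-$. Then
choose the cut of $v$, using fresh randomness, as follows.
\begin{enumerate}
\item With probability $1-1/k$, use the cut of $v^+$, in its position inside the
inserted block.
\item With probability $1/k$, choose an item of $v^-$ uniformly and place the
cut immediately above it. In this case we say that $v$ \emph{resets}.
\end{enumerate}
The \emph{recursive order} $\prec$ and its cut $\Gamma$ are those of the node
$\{1,\dots,T\}$.

\begin{lemma}\label{lem:recursive}
Let $k\ge400$. Suppose that the stratum carries the recursive order,
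independently of the other strata, and that $\E\sum_{t=1}^T|K_t|\le kT$. Then
\[
  \Prob\{|L|\ge T/50\}\ge1/50\,.
\]
\end{lemma}

\begin{proof}
Call an internal node \emph{decisive} if it resets and no larger node containing
it resets. This has probability between $1/(\e k)$ and $1/k$. Distinct decisive
nodes are disjoint.

Fix an internal node $v$, and put
\[
  t_v:=\max v,\qquad h_v:=|v^-|,\qquad s_v:=|K_{t_v}\cap v^-|\,.
\]
The choices made at $v$ and at the nodes containing it affect only the placement
of items after round $t_v$. They are therefore independent of $K_{t_v}$ and of
the order on $\{1,\dots,t_v\}$. In that order $v$ is an interval, and so is
$v^+$. Hence the $h_v-s_v$ discarded items of $v^-$ form at most $s_v+2$ runs of
consecutive items.

If $v$ is decisive, then the restriction of $\Gamma$ to $\{1,\dots,t_v\}$ ends
at the item chosen at $v$. If that item belongs to a run, then $t_v$ witnesses
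the loss of the whole run. A run of length $\ell$ is chosen with probability
$\ell/h_v$. By the Cauchy--Schwarz inequality, the conditional expectation of
$|L\cap v^-|$, given the runs and given that $v$ is decisive, is at least
\[
  \frac{(h_v-s_v)^2}{h_v(s_v+2)}\ge\frac{h_v}{s_v+2}-2\,.
\]
Summing over the internal nodes gives
\begin{equation}\label{eq:EL}
  \E|L|\ge\frac1{\e k}\,\E\sum_v\frac{h_v}{s_v+2}-\frac{2T}k\,.
\end{equation}

An item counted by $s_v$ belongs to $K_t$ for each of the $h_v$ rounds
$t\in v^+$. By \eqref{eq:partition},
\[
  \sum_vh_vs_v\le\sum_t|K_t|\,.
\]
Also $\sum_vh_v=kT/2$. A second use of the Cauchy--Schwarz inequality gives
\[
  \E\sum_v\frac{h_v}{s_v+2}
  \ge\frac{(kT/2)^2}{\E\sum_vh_v(s_v+2)}\ge\frac{kT}8\,.
\]
By \eqref{eq:EL}, $\E|L|\ge T/(8\e)-T/200\ge T/25$. Since $|L|\le T$, the claim
follows.
\end{proof}

\subsection{Combining the strata}

\begin{proof}[Proof of Proposition~\ref{prop:items}]
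Independently for each stratum, toss a fair coin, and use the recursive order on
heads and a uniformly random order on tails. Every order then has probability at
least $p:=1/(2\,T!)$.

The quantities $\E\sum_t|K_t|$, summed over the strata, total at most
$sT\le mkT/4$. So at least $m/2$ strata have $\E\sum_t|K_t|\le kT/2$. For such a
stratum, the same expectation conditional on heads is at most $kT$. By
Lemma~\ref{lem:recursive}, with probability at least $1/100$ the stratum has a
cut with $|L|\ge T/50$.

Let $E_i$ be the event that stratum $i$ fails, and let $\G_i$ be generated by
the transcript and the orders of all other strata. Then $E_j\in\G_i$ for
$j\ne i$. Given $\G_i$, every order of stratum $i$ that produces the observed
transcript has conditional probability at least $p$. By Lemma~\ref{lem:lost},
\[
  \Prob\bigl\{\Prob(E_i\mid\G_i)\ge p\bigr\}\ge1/100
\]
for at least $m/2$ strata. Apply Lemma~\ref{lem:union} to these strata.
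\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:items}]
Make the reductions of Section~\ref{sec:reductions}, and set
\[
  k:=\lfloor\Lambda/2\rfloor,\qquad m:=\lfloor2^{-11}/\eps\rfloor\,.
\]
Since $T^2\le2^\Lambda$, we have
\begin{equation}\label{eq:choice}
  T^2\le\eps n\le n/m,\qquad m/\delta\ge2^{T^2-12}\,.
\end{equation}
Give every stratum the weight $w:=\lfloor n/(mT)\rfloor\ge n/(2mT)$. A failing
stratum then has an error of at least $n/(200m)>\eps n$.

Suppose that $S\le mk/4$. Since $\delta<1/200$, Proposition~\ref{prop:items}
gives $m/\delta\le800\,T!\le2^{kT+10}$. For large $k$ this contradicts
\eqref{eq:choice}. Hence $S>mk/4\ge c\Lambda/\eps$.
\end{proof}

\section{The lower bound in bits}\label{sec:bits}

We now drop the restriction to comparisons.

\begin{theorem}\label{thm:bits}
In the range \eqref{eq:range},
$B(\eps,\delta,n,U)\ge c\,(\Lambda+\log(\eps U))/\eps$.
\end{theorem}

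Each stratum will contain two values and act as a counter. Let $k=r^2$ for a
positive integer $r$. In round $t$, counter $i\in\{1,\dots,m\}$ receives a
number
\[
  y_{t,i}\in\Bigl\{0,\frac1{2r},\frac2{2r},\dots,1\Bigr\}\,.
\]
A \emph{machine} has states $M_0,\dots,M_T\in\{0,1\}^b$. The state $M_0$ is
fixed, and $M_t$ is a deterministic function of $t$, $M_{t-1}$ and
$(y_{t,i})_{i\le m}$. From $M_T$ the machine computes an estimate of each
average $T^{-1}\sum_ty_{t,i}$. A counter \emph{fails} if its estimate has error
greater than $\eta:=2^{-10}$. We may assume that the estimates lie in $[0,1]$.

\begin{proposition}\label{prop:bits}
There is a distribution on the inputs under which every machine with
$b\le mk/200$ satisfies
\[
  \Prob\{\text{some counter fails}\}\ge2^{-8}\min\bigl\{1,\,2^{-T-11}m\bigr\}\,.
\]
\end{proposition}

\subsection{Dyadic rates}

The counters are independent and identically distributed; we describe one and
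omit its index. Attach an independent fair sign $\xi_v$ to every internal node.
Give the node of depth $0$ the \emph{rate} $1/2$, and define the other rates by
\[
  \rho_{v^-}:=\rho_v+\frac{\zeta_v}{2r},\qquad
  \rho_{v^+}:=\rho_v,\qquad\text{where}\quad
  \zeta_v:=\xi_v\mathbf 1_{\{0<\rho_v<1\}}\,.
\]
The input in round $t$ is $y_t:=\rho_{\{t\}}$. Note that $\xi_v$ influences only
the rounds in $v^-$.

Let $Y_v$ be the average of $y_t$ over $t\in v$. Let $\nu$ be a random internal
node, independent of the signs, with $\Prob\{\nu=v\}=|v|/(kT)$. Thus the depth
of $\nu$ is uniform on $\{0,\dots,k-1\}$. Sums and products over $u$ below range
over internal nodes.

\begin{lemma}\label{lem:rates}
We have
\[
  \E\bigl[(Y_\nu-\rho_\nu)^2\bigr]\le\frac1{8r^2}
  \qquad\text{and}\qquad
  \E\bigl[\zeta_\nu(Y_\nu-\rho_\nu)\bigr]\ge\frac3{16r}\,.
\]
\end{lemma}

\begin{proof}
The variables $\zeta_u$ are orthogonal. Indeed, if $u'\ne u$ is at least as deep
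as $u$, then $\xi_{u'}$ is independent of $(\zeta_u,\rho_{u'})$. Telescoping
gives
\[
  Y_v-\rho_v=\frac1{4r}\sum_{u\subseteq v}\frac{|u|}{|v|}\,\zeta_u,
  \qquad
  \rho_v-\frac12=\frac1{2r}\sum_{u\colon v\subseteq u^-}\zeta_u\,.
\]
Since $\sum_{u\subseteq v}(|u|/|v|)^2\le2$, the first identity gives the first
claim. It also gives
$\E[\zeta_\nu(Y_\nu-\rho_\nu)]=\E[\zeta_\nu^2]/(4r)$.

For $v=\nu$, the second sum has on average at most $k/4$ terms. Hence
$\E[(\rho_\nu-\frac12)^2]\le1/16$. By Markov's inequality,
$\Prob\{\rho_\nu\in\{0,1\}\}\le1/4$, and so $\E[\zeta_\nu^2]\ge3/4$.
\end{proof}

\subsection{Conditional independence}

Until the end of Section~\ref{sec:tilting}, fix a machine with $b\le mk/200$ and
a set $J$ of at most $m/2$ counters. Let $X$ be the collection of all signs of
the counters in $J$. For a node $v$, define its \emph{boundary data}
\[
  \omega_v:=\bigl(X,\ (\rho_{v,i})_{i\le m},\ M_{\min v-1},\ M_{\max v}\bigr)\,,
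\]
and let $\Xi_v$ be the collection of signs $\xi_{u,i}$ with $u\subseteq v$ and
$i\notin J$. The pair $(\omega_v,\Xi_v)$ determines the inputs in $v$ and the
boundary data of all nodes inside $v$.

Let $\F_d$ be generated by the boundary data of the nodes of depth at most $d$.
In particular, $\F_0$ is generated by $X$ and $M_T$.

\begin{lemma}\label{lem:branching}
Given $\F_d$, the collections $\Xi_v$ for $v$ of depth $d$ are independent, and
the conditional law of $\Xi_v$ depends only on $\omega_v$.
\end{lemma}

\begin{proof}
Condition first on $X$ and on all rates of depth at most $d$. These do not
involve the collections $\Xi_v$, which remain independent and uniform. What is
left of $\F_d$ is the list of states at the ends of the nodes of depth $d$. This
list takes a prescribed value if and only if, for each such node $v$, the inputs
in $v$ take the prescribed initial state to the prescribed final state. The
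condition for $v$ restricts $\Xi_v$ alone, to a set determined by the prescribed
value of $\omega_v$. The conditional law is uniform on the product of these
sets.
\end{proof}

\subsection{Information across scales}

For some counter, the boundary data of a typical node say little about the sign
of that node.

\begin{lemma}\label{lem:information}
There is a counter $i\notin J$ for which $g_v:=\E[\xi_{v,i}\mid\omega_v]$
satisfies $\E[g_\nu^2]\le1/32$.
\end{lemma}

\begin{proof}
Write $I$ for mutual information in bits. Fix a round $t$, and let
$u_1\supset u_2\supset\cdots$ be the nodes whose later halves contain $t$. Let
$A_\ell$ consist of $\Xi_{u_\ell^-}$ and the signs $\xi_{u_\ell,i}$ with
$i\notin J$. Let $F$ consist of all signs that belong to no $A_\ell$. The
collections $F,A_1,A_2,\dots$ are independent, and $A_\ell$ influences only the
rounds in $u_\ell^-$. By the chain rule,
\begin{equation}\label{eq:chain}
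  \sum_\ell I(A_\ell;M_{t-1}\mid F,A_1,\dots,A_{\ell-1})\le b\,.
\end{equation}

We claim that $\omega_{u_\ell}$ is a function of
$(M_{t-1},F,A_1,\dots,A_{\ell-1})$. The collection $F$ determines $X$, the rates
of $u_\ell$, and all inputs from round $t$ onwards. Together with $M_{t-1}$, it
therefore determines the state at the end of $u_\ell$. The rounds before
$u_\ell$ form $u_1^-\cup\dots\cup u_{\ell-1}^-$, so
$F,A_1,\dots,A_{\ell-1}$ determine the state at its start. This proves the
claim.

The signs $\xi_{u_\ell,i}$ with $i\notin J$ are independent and belong to
$A_\ell$. Consequently,
\[
  \sum_{i\notin J}I(\xi_{u_\ell,i};\omega_{u_\ell})
  \le I(A_\ell;\omega_{u_\ell})
  \le I(A_\ell;M_{t-1}\mid F,A_1,\dots,A_{\ell-1})\,.
\]
Insert this in \eqref{eq:chain} and average over $t$. A node $v$ occurs for
$|v|/2$ rounds, so
\[
  \sum_{i\notin J}\sum_v\frac{|v|}{kT}\,I(\xi_{v,i};\omega_v)\le\frac{2b}k\,.
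\]
There are at least $m/2$ counters outside $J$. For one of them the inner sum is
at most $4b/(mk)\le1/50$. Pinsker's inequality gives
$\E[g_v^2]\le(2\ln2)\,I(\xi_{v,i};\omega_v)$, and $(2\ln2)/50<1/32$.
\end{proof}

\subsection{The residual variance}

Fix the counter given by Lemma~\ref{lem:information}, and omit its index. For a
node $v$ of depth $d$, put $a_v:=\E[Y_v\mid\F_d]$. If $v$ is internal, put
\[
  D_v:=\frac{a_{v^-}+a_{v^+}}2-a_v
  =\E[Y_v\mid\F_{d+1}]-\E[Y_v\mid\F_d]\in[-1,1]\,.
\]
By Lemma~\ref{lem:branching}, $a_v$ is a function of $\omega_v$. Hence $D_u$ is
a function of $(\omega_v,\Xi_v)$ whenever $u\subseteq v$. In particular, given
$\F_d$, the variables $D_v$ of depth $d$ are independent and centred. Define
\[
  V:=\sum_u\frac{|u|}T\,\E[D_u^2]\,.
\]

\begin{lemma}\label{lem:variance}
We have $V\ge1/128$.
\end{lemma}

\begin{proof}
Both $\rho_v$ and $a_v$ are functions of $\omega_v$, and $a_v-\rho_v$ is a
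conditional expectation of $Y_v-\rho_v$. Lemmas~\ref{lem:rates}
and~\ref{lem:information} therefore give
\[
  \E\bigl[\zeta_\nu(a_\nu-\rho_\nu)\bigr]
  \le\E\bigl[|g_\nu|\,|a_\nu-\rho_\nu|\bigr]
  \le\frac1{\sqrt{32}}\cdot\frac1{\sqrt8\,r}=\frac1{16r}\,.
\]
Subtracting this from the second bound of Lemma~\ref{lem:rates} gives
$\E[\zeta_\nu(Y_\nu-a_\nu)]\ge1/(8r)$. Since $|\zeta_\nu|\le1$ and $r^2=k$,
\[
  \E\bigl[(Y_\nu-a_\nu)^2\bigr]\ge\frac1{64k}\,.
\]

On the other hand $a_{\{t\}}=y_t$, so
$Y_v-a_v=\sum_{u\subseteq v}(|u|/|v|)D_u$. The $D_u$ are orthogonal: those of
different depths are martingale differences, and those of equal depth are
conditionally independent and centred. Thus
\[
  \E\bigl[(Y_\nu-a_\nu)^2\bigr]
  =\frac1{kT}\sum_u|u|^2\,\E[D_u^2]\sum_{v\supseteq u}\frac1{|v|}
  \le\frac{2V}k\,.
\]
The two estimates give the result.
\end{proof}

\subsection{Tilting the conditional law}\label{sec:tilting}

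Write $Y:=T^{-1}\sum_ty_t$ for the average to be estimated. Its conditional
variance given $\F_0$ may be tiny, because the many $D_u$ at each depth cancel.
We bias them all in one direction, using the densities
\[
  Z^\pm:=\prod_u(1\pm D_u),\qquad 0\le Z^\pm\le2^T\,.
\]

\begin{lemma}\label{lem:tilt}
We have $\E[Z^\pm\mid\F_0]=1$ and $\E[(Z^+-Z^-)Y]\ge\frac32V$.
\end{lemma}

\begin{proof}
\emph{Reduction to one branch.} Fix a choice of $\pm$, and put
$Z_v:=\prod_{u\subseteq v}(1\pm D_u)$. For an internal node $v$ of depth $d$,
\[
  Z_v=(1\pm D_v)\,Z_{v^-}Z_{v^+}\,.
\]
The first factor is $\F_{d+1}$-measurable. By Lemma~\ref{lem:branching}, the
other two are independent given $\F_{d+1}$. Induction from the singletons gives
$\E[Z_v\mid\F_d]=1$, and in particular the first claim.

Fix a round $t$, and expand $Z^\pm$ in this way along the nodes containing $t$.
At depth $d$, the factors already extracted are $\F_{d+1}$-measurable. Given
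$\F_{d+1}$, the factor of the half not containing $t$ has mean one, and is
independent of the pair formed by $y_t$ and the factor of the other half. It can
therefore be removed from the expectation, and we obtain
\begin{equation}\label{eq:branch}
  \E[Z^\pm y_t]=\E\Bigl[y_t\prod_{u\ni t}(1\pm D_u)\Bigr]\,.
\end{equation}

\medskip
\noindent\emph{The martingale along a branch.} Let $\tau$ be a uniform round,
independent of the signs, and let $v_d$ be the node of depth $d$ containing it.
Put
\[
  \Delta_d:=D_{v_d},\qquad P_d^\pm:=\prod_{j<d}(1\pm\Delta_j)\,,
\]
so that $V=\sum_{d<k}\E[\Delta_d^2]$. Along the filtration
\[
  \cdots\subseteq\F_d\vee\sigma(v_d)\subseteq\F_{d+1}\vee\sigma(v_d)
  \subseteq\F_{d+1}\vee\sigma(v_{d+1})\subseteq\cdots\,,
\]
the conditional expectations of $y_\tau$ are $a_{v_d}$, $a_{v_d}+\Delta_d$ and
$a_{v_{d+1}}$, respectively. The $\Delta_d$ are thus among the increments of a
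$[0,1]$-valued martingale that ends at $y_\tau$. Orthogonality of the increments
gives
\begin{equation}\label{eq:increments}
  \E[P_d^\pm\Delta_d\,y_\tau]=\E[P_d^\pm\Delta_d^2],\qquad
  \E\Bigl[\sum_{d>j}\Delta_d^2\Bigm|\F_{j+1}\vee\sigma(v_j)\Bigr]\le\frac14\,.
\end{equation}

\medskip
\noindent\emph{The shift in the mean.} We have
$P_k^\pm=1\pm\sum_{d<k}P_d^\pm\Delta_d$. Averaging \eqref{eq:branch} over $t$
and using the first part of \eqref{eq:increments}, we find
\[
  \E[(Z^+-Z^-)Y]=\sum_{d<k}\E\bigl[(P_d^++P_d^-)\Delta_d^2\bigr]\,.
\]
By the arithmetic--geometric mean inequality,
\[
  P_d^++P_d^-\ge2\prod_{j<d}(1-\Delta_j^2)^{1/2}
  \ge2\Bigl(1-\sum_{j<d}\Delta_j^2\Bigr)\,.
\]
The second part of \eqref{eq:increments} gives
$\sum_{j<d}\E[\Delta_j^2\Delta_d^2]\le V/4$, where the sum is over both indices.
Hence $\E[(Z^+-Z^-)Y]\ge2V-V/2$.
\end{proof}

\begin{corollary}\label{cor:onecounter}
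There is a counter $i\notin J$ whose failure event $E_i$ satisfies
\[
  \Prob\bigl\{\Prob(E_i\mid X,M_T)\ge2^{-T}\eta\bigr\}\ge1/128\,.
\]
\end{corollary}

\begin{proof}
Take the counter fixed above, and let $A$ be the event in the display. The
estimate $\widehat Y$ is $\F_0$-measurable. Outside $A$,
\[
  \bigl|\E[Z^\pm Y\mid\F_0]-\widehat Y\bigr|
  \le\E\bigl[Z^\pm|Y-\widehat Y|\bigm|\F_0\bigr]
  \le\eta+2^T\,\Prob(E_i\mid\F_0)\le2\eta\,.
\]
So $\E[(Z^+-Z^-)Y\mid\F_0]$ is at most $4\eta=1/256$ outside $A$, and it is at
most $1$ everywhere. By Lemmas~\ref{lem:variance} and~\ref{lem:tilt}, its mean
is at least $3/256$. Hence $\Prob(A)\ge2/256$.
\end{proof}

\subsection{Combining the counters}

\begin{proof}[Proof of Proposition~\ref{prop:bits}]
Choose counters $i_1,i_2,\dots$ in turn, obtaining $i_\ell$ from
Corollary~\ref{cor:onecounter} with $J=\{i_1,\dots,i_{\ell-1}\}$. These choices
are deterministic, and they produce at least $m/2$ counters. Let $\G_\ell$ be
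generated by $M_T$ and the signs of $i_1,\dots,i_{\ell-1}$. It contains the
failure events of those counters. Lemma~\ref{lem:union}, with $\alpha=2^{-7}$
and $p=2^{-T-10}$, gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
By Lemma~\ref{lem:elementary}, it suffices to prove that $B\ge c\Lambda/\eps$.
Make the reductions of Section~\ref{sec:reductions}, and set
\[
  r:=\bigl\lfloor\sqrt{\Lambda/2}\bigr\rfloor,\qquad
  m:=\lfloor2^{-11}/\eps\rfloor,\qquad
  w:=\Bigl\lfloor\frac n{2rTm}\Bigr\rfloor\,.
\]
Then \eqref{eq:choice} holds again. Since $2rT\le T^2$, we have $w\ge1$ and
\[
  2rwT\ge n/(2m)\ge2^{10}\eps n\,.
\]

In round $t$, let stratum $i$ receive $2rw\,y_{t,i}$ copies of $2i-1$ and
$2rw\,(1-y_{t,i})$ copies of $2i$. Pad the stream with copies of $U$. The states
of a deterministic sketch at the ends of the rounds form a machine. By
\eqref{eq:strata},
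\[
  R(2i-1)=2rwT\Bigl(i-1+\frac1T\sum_ty_{t,i}\Bigr)\,.
\]
Thus rank estimates with error at most $\eps n$ give estimates for which no
counter fails.

Suppose that $B\le mk/200$. Since $\delta<2^{-8}$, Proposition~\ref{prop:bits}
gives $m/\delta\le2^{T+19}$. For large $k$ this contradicts \eqref{eq:choice}.
Hence $B>mk/200\ge c\Lambda/\eps$.
\end{proof}

\section{The upper bound}\label{sec:upper}

The matching upper bounds are as follows.

\begin{theorem}\label{thm:upper}
In the range \eqref{eq:range}, $S=O(\Lambda/\eps)$ and
$B=O((\Lambda+\log(\eps U))/\eps)$.
\end{theorem}

The bound on $S$ is due to \cite{KLL,GK}. The bound on $B$ combines the buffers
of \cite{KLL} with the sketch of \cite{GSW}, as suggested in the latter paper.
We include the argument in order to verify the dependence on $\eps U$.

We use two published results. On streams of length at most $n'$, all ranks can
be estimated deterministically to within $\eps n'$ by a comparison sketch with
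$O(\eps^{-1}\log(2+\eps n'))$ items~\cite{GK}, and by a general sketch with
$O(\eps^{-1}(\log(2+\eps n')+\log(2+\eps U)))$ bits~\cite[Theorem~1.2]{GSW}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We construct a sketch with error $5\eps n$. Running it with $\eps/5$ in place of
$\eps$ changes the space bounds by constant factors. Put
$\lambda:=\ln(2/(\eps\delta))$. If $\eps n\le6\lambda$, then
$\log(\eps n)=O(\Lambda)$ and the deterministic sketches suffice. Otherwise
$\log\lambda=O(\Lambda)$, and we choose $w=2^H$ with
\[
  \frac{\eps n}{6\lambda}<w\le\frac{\eps n}{3\lambda}\,.
\]

\medskip
\noindent\emph{The buffers.} For $1\le j\le H$, buffer $j$ holds items of weight
$2^{-j}w$ and has capacity $q_j:=2\lceil\eps^{-1}(2/3)^j\rceil$. The stream
enters buffer $H$. A full buffer sorts its items, breaking ties by arrival time.
According to a fair coin, it passes those in odd positions or those in even
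positions to buffer $j-1$, and discards the rest. Buffer $1$ passes its items,
now of weight $w$, to a deterministic sketch, which receives at most
$n/w\le6\lambda/\eps$ of them. The estimate of a rank is the weighted count in
the buffers plus $w$ times the answer of the deterministic sketch.

\medskip
\noindent\emph{The error.} Fix an initial segment of the sorted stream, and
consider the total weight of its items that have not been discarded by a buffer.
Emptying buffer $j$ changes this weight by a conditionally centred amount of
absolute value at most $2^{-j}w$, and this happens at most $2^jn/(wq_j)$ times.
The squares of these bounds sum to at most
\[
  \sum_j\frac{2^{-j}wn}{q_j}
  \le\frac{\eps nw}2\sum_{j\ge1}\Bigl(\frac34\Bigr)^j=\frac32\,\eps nw\,.
\]
By the Azuma--Hoeffding inequality, the total change exceeds $\eps n$ in
absolute value with probability at most $2\e^{-\eps n/(3w)}\le\eps\delta$. Take
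a union bound over the at most $1/\eps$ segments whose lengths are positive
multiples of $\lceil\eps n\rceil$. The total weight of the stream is preserved.
By monotonicity, with probability at least $1-\delta$ every initial segment has
error at most $3\eps n$. The deterministic sketch adds at most $\eps n$.

The buffers of capacity $2$ together select one uniform item from each
consecutive group of a fixed size at most $w$. Replace them by a single register
that makes this selection, and ignore the last incomplete group. This adds at
most $w\le\eps n$ to the error.

\medskip
\noindent\emph{The space.} Each remaining buffer has
$q_j\le4\eps^{-1}(2/3)^j$, so together they hold $O(1/\eps)$ items. A general
sketch need only store the multiset of values in each buffer, which takes
\[
  \Bigl\lceil\log\binom{U+q_j}{q_j}\Bigr\rceil
  =O\bigl(q_j(\log(2+\eps U)+j)\bigr)
\]
bits. These terms and the register total $O(\eps^{-1}\log(2+\eps U))$ bits.
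Adding the cost of the deterministic sketch, with $\eps n'\le6\lambda$, gives
both bounds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Theorems~\ref{thm:items} and~\ref{thm:bits} bound $S$ and $B$ from below by
absolute multiples of $\Lambda/\eps$ and $(\Lambda+\log(\eps U))/\eps$,
respectively. Theorem~\ref{thm:upper} bounds them from above by absolute
multiples of the same quantities. This proves the main theorem.

\section{Applications}\label{sec:applications}

Propositions~\ref{prop:items} and~\ref{prop:bits} apply to other simultaneous
guarantees. We first consider histograms, and then ranks with relative error.

\subsection{Frequencies and approximate counters}

Let $f(y):=\#\{t\colon x_t=y\}$. Estimating every $f(y)$ to within $\eps n$ is
the problem solved deterministically by Misra and Gries~\cite{MG}.
Bhattacharyya, Dey and Woodruff~\cite{BDW} determine the randomised complexity
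of the related heavy-hitters problem for large universes and constant $\delta$.
The next result covers the whole range \eqref{eq:range}.

\begin{corollary}\label{cor:frequencies}
The least number of bits with which a general sketch can guarantee
\[
  \Prob\Bigl\{\max_y|\widehat f(y)-f(y)|>\eps n\Bigr\}\le\delta
\]
is of order $(\Lambda+\log(\eps U))/\eps$.
\end{corollary}

\begin{proof}
For the upper bound, run the sketch of Section~\ref{sec:upper} with accuracy
$\eps/2$ and take differences of consecutive rank estimates. For the lower
bound, the stream in the proof of Theorem~\ref{thm:bits} has
$f(2i-1)=2rw\sum_ty_{t,i}$, so that proof applies to frequency estimates. The
proof of the second bound of Lemma~\ref{lem:elementary} does too.
\end{proof}

\begin{corollary}\label{cor:counters}
Suppose that a one-pass algorithm maintains $\kappa\ge2$ counters, each
incremented at most $N$ times, and with probability at least $1-\delta$ reports
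all of them with relative error at most $2^{-10}$. If
\[
  \Lambda_1:=\min\{\log N,\ \log\log(\kappa/\delta)\}
\]
exceeds an absolute constant, then the algorithm uses at least
$c\kappa\Lambda_1$ bits.
\end{corollary}

\begin{proof}
As before, assume that $\delta\le2^{-9}$. Use the stream from the proof of
Theorem~\ref{thm:bits}, without padding, with
$r=\lfloor\sqrt{\Lambda_1/2}\rfloor$, $m=\lfloor\kappa/2\rfloor$ and $w=1$. Read
each item as the name of a counter to be incremented. Every count is at most
$2rT\le N$, and relative error $2^{-10}$ gives error at most $\eta$ in each
average. Since $m/\delta\ge2^{T^2}/3>2^{T+19}$, Proposition~\ref{prop:bits}
gives $b>mk/200$.
\end{proof}

At fixed accuracy, one counter can be kept in
$O(\log\log N+\log\log(1/\delta))$ bits~\cite{NY}, or exactly in $O(\log N)$
bits. For $N\le\kappa/\delta$, it is therefore optimal to keep the counters
separately, each with failure probability at most $\delta/\kappa$.

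\subsection{Ranks with relative error}

Put $Q:=\eps^{-1}\log(\eps n)$. A comparison sketch with relative error $\eps$
is known to need $\Omega(Q)$ items~\cite{CKLTV}. At constant $\delta$, recent
sketches attain $Q$ up to factors polynomial in $\log(1/\eps)$ and
$\log\log n$~\cite{GSWY,DV}. Strata of unequal weights show that the
simultaneous guarantee requires an unbounded extra factor.

\begin{corollary}\label{cor:relative}
Suppose that, on every stream of length $n$, a comparison sketch satisfies
\[
  \Prob\bigl\{|\widehat R(y)-R(y)|\le\eps R(y)\text{ for all }y\bigr\}
  \ge1-\delta\,.
\]
If $\Lambda_2:=\min\{\log(\eps n),\log\log(Q/\delta)\}$ exceeds an absolute
constant, then $s\ge cQ\Lambda_2$. In particular, for fixed $\eps$ and $\delta$,
the sketch holds $\Omega(\log n\,\log\log\log n)$ items.
\end{corollary}

\begin{proof}
Assume that $\delta\le2^{-9}$, and set
\[
  k:=\lfloor\Lambda_2/2\rfloor,\qquad
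  m_0:=\lfloor2^{-11}/\eps\rfloor,\qquad
  h:=\bigl\lfloor\tfrac12\log(\eps n)\bigr\rfloor\,.
\]
Arrange $m:=m_0h$ strata in $h$ consecutive groups of $m_0$, and give the strata
of group $j$ the weight $2^j$. They contain at most $2^{h+1}m_0T\le n$ items. A
query in group $j$ has rank at most $2^{j+1}m_0T$, so its permitted error is at
most $2^{j-10}T<2^jT/100$. Hence some stratum fails with probability at most
$\delta$. Since $m\ge2^{-14}Q$, we have $m/\delta\ge2^{T^2-14}>800\,T!$.
Proposition~\ref{prop:items} now gives $s>mk/4$.
\end{proof}

\appendix
\section{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:elementary}]
\emph{Items.} On a stream of distinct items, $R$ takes all the values
$0,\dots,n$, while $\widehat R$ takes at most $2s+1$ values. A successful run
therefore has $(2s+1)(2\eps n+1)\ge n+1$. In the range \eqref{eq:range}, this
gives $s\ge c/\eps$.

\medskip
\noindent\emph{Bits.} Put $m:=\lfloor1/(8\eps)\rfloor$, and take $m$ disjoint
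subsets of $\{1,\dots,U-1\}$, each of size $q:=\lfloor(U-1)/m\rfloor\ge\eps U$.
Choose one value uniformly from each subset, repeat it
$\lfloor n/m\rfloor>4\eps n$ times, and pad with copies of $U$. Rank estimates
with error at most $\eps n$ give frequency estimates with error at most
$2\eps n$, and these identify the chosen values. For some fixed tape, the final
state thus identifies at least two thirds of the $q^m$ choices. Hence
$2^b\ge\frac23q^m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHNY}
I.~Aden-Ali, Y.~Han, J.~Nelson and H.~Yu.
On the amortized complexity of approximate counting.
Preprint, arXiv, 2022.

\bibitem{AT}
T.~Anton and R.~Tourky.
The optimal sub-Gaussian normalisation for randomised monotone functions.
Preprint, arXiv, 2023.

\bibitem{BDW}
A.~Bhattacharyya, P.~Dey and D.~P. Woodruff.
An optimal algorithm for $\ell_1$-heavy hitters in insertion streams and related
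problems. In \emph{Proceedings of PODS}, 2016.

\bibitem{BGW}
M.~Braverman, S.~Garg and D.~P. Woodruff.
The coin problem with applications to data streams.
In \emph{Proceedings of FOCS}, 2020.

\bibitem{BKMNS}
J.~Bulanek, R.~Kumar, R.~Meka, J.~Nelson and T.~Sarlos.
A matrix factorization approach in turnstile streaming.
arXiv:2607.28819, 2026.

\bibitem{CKLTV}
G.~Cormode, Z.~Karnin, E.~Liberty, J.~Thaler and P.~Vesel\'y.
Relative error streaming quantiles.
In \emph{Proceedings of PODS}, 2021. arXiv:2004.01668.

\bibitem{CV}
G.~Cormode and P.~Vesel\'y.
A tight lower bound for comparison-based quantile summaries.
In \emph{Proceedings of PODS}, 2020. arXiv:1905.03838.

\bibitem{DV}
T.~Domes and P.~Vesel\'y.
Almost optimal relative error streaming quantiles with full mergeability.
arXiv:2610.18347, 2026.

\bibitem{GK}
M.~Greenwald and S.~Khanna.
Space-efficient online computation of quantile summaries.
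In \emph{Proceedings of SIGMOD}, 2001.

\bibitem{GSWY}
E.~Gribelyuk, P.~Sawettamalya, H.~Wu and H.~Yu.
Near-optimal relative error streaming quantile estimation via elastic
compactors. In \emph{Proceedings of SODA}, 2025.

\bibitem{GSW}
M.~Gupta, M.~Singhal and H.~Wu.
Optimal quantile estimation: beyond the comparison model.
In \emph{Proceedings of FOCS}, 2024. arXiv:2404.03847.

\bibitem{HT}
R.~Y.~S. Hung and H.~F. Ting.
An $\Omega(\frac1\eps\log\frac1\eps)$ space lower bound for finding
$\eps$-approximate quantiles in a data stream.
In \emph{Frontiers in Algorithmics}, 2010.

\bibitem{KLL}
Z.~Karnin, K.~Lang and E.~Liberty.
Optimal quantile approximation in streams.
In \emph{Proceedings of FOCS}, 2016. arXiv:1603.05346.

\bibitem{Massart}
P.~Massart.
The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality.
\emph{The Annals of Probability} \textbf{18} (1990), 1269--1283.

\bibitem{MG}
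J.~Misra and D.~Gries.
Finding repeated elements.
\emph{Science of Computer Programming} \textbf{2} (1982), 143--152.

\bibitem{MWY}
M.~Molinaro, D.~P. Woodruff and G.~Yaroslavtsev.
Beating the direct sum theorem in communication complexity with implications for
sketching. In \emph{Proceedings of SODA}, 2013.

\bibitem{NY}
J.~Nelson and H.~Yu.
Optimal bounds for approximate counting.
In \emph{Proceedings of PODS}, 2022.

\bibitem{Wang}
Y.~Wang.
Tight streaming lower bounds for deterministic approximate counting.
In \emph{Proceedings of SODA}, 2025.

\end{thebibliography}

\end{document}
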